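# Binary repair-optimal MDS array codes: optimal update and exact sub-packetization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The butterfly codes of En Gad, Mateescu, Blagojevic, Guyot and Bandic are binary $(k+2,k)$ MDS array codes with optimal-access repair of the information nodes. They have $2^{k-1}$ rows, and changing one information bit changes up to $\lfloor k/2\rfloor+2$ parity bits. We reduce this update measure to 3 with the same number of rows. We prove that neither number can be lowered: update 2 is impossible, and update 3 forces $2^{k-1}$ rows. With update 4, the minimum number of rows drops to $\Theta(\sqrt k\,2^{k/2})$. With unrestricted update it is exactly $2^{\lceil k/2\rceil}\lceil\log_2(\lfloor k/2\rfloor+1)\rceil$. We also find the exact minimum over every finite field, with or without optimal repair of the two parity nodes. For all-node repair with any fixed number of parities, we find the minimum asymptotically.

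## 1. Introduction

### 1.1 Definitions

An *$(n,k,\ell)_q$ code* is a linear subspace of $(\mathbb F_q^\ell)^n$ whose projection onto any $k$ of the $n$ *nodes* is bijective. Thus all codes in this paper are linear MDS array codes. The number $\ell$ is the number of rows, or *sub-packetization*. We write $r=n-k$ and assume $r\ge2$. The first $k$ nodes are *information nodes*, and the others are *parity nodes*.

Node $i$ has *optimal access* if there are sets $S_{ij}\subseteq\{1,\dots,\ell\}$ of size $\ell/r$, one for each $j\ne i$, such that the content of node $i$ is determined by the symbols in positions $S_{ij}$ of the nodes $j$. This meets the cut-set bound [2]. The sets may depend on the helper node $j$.

The *update* of a binary code is the largest number of parity bits that change when one information bit changes.

We study three minima.

- $U(k,u)$ is the least $\ell$ for a $(k+2,k,\ell)_2$ code with update at most $u$ whose information nodes have optimal access. It is $\infty$ if there is no such code.
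- $L_q(k)$ is the least $\ell$ for a $(k+2,k,\ell)_q$ code whose information nodes have optimal access.
- $A_q(n,r)$ is the least $\ell$ for an $(n,n-r,\ell)_q$ code in which all nodes have optimal access.

### 1.2 Previous results

**Update.** For odd $k$, the butterfly codes [1] give $U(k,\lfloor k/2\rfloor+2)\le2^{k-1}$. Their average update is $\frac12\lfloor k/2\rfloor+2$. The first open problem of [1] is to lower the update. Writing zigzag codes [3] over $\mathbb F_4$ in bits gives update 3, but doubles the number of rows to $2^k$.

**Constructions with fewer rows.** For $k=2m$, Raviv, Silberstein and Etzion [4] obtain optimal access for the information nodes with $\ell=2^m$ whenever $q\ge m+1$. Ye and Barg [5] obtain optimal access for all nodes with $\ell=r^{\lceil n/r\rceil}$ over every field of size at least $r\lceil n/r\rceil$; see also [6]. Expanding symbols over a subfield gives
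$$L_q(k)\le 2^{\lceil k/2\rceil}\lceil\log_q(\lceil k/2\rceil+1)\rceil,\qquad A_q(n,r)\le r^{\lceil n/r\rceil}\big\lceil\log_q(r\lceil n/r\rceil)\big\rceil.\tag{1}$$
Applying the transformation of [7] to the parity nodes of [4] gives, for $n\ge6$,
$$A_q(n,2)\le2^{\lceil n/2\rceil}\big\lceil\log_q\lceil n/2\rceil\big\rceil.\tag{2}$$
Specifically binary constructions are due to Hou and Lee [8], Li, Tang and Hollanti [9], and Ma, Sun, Liu and Zhou [10]. The best of these have $\ell=w\,r^{\lceil n/r\rceil}$, where $w$ is the number of rows of a binary MDS array code of length $n$.

**Lower bounds.** Tamo, Wang and Bruck [11] proved that optimal access for the information nodes requires $\ell\ge r^{(k-1)/r}$. Balaji and Kumar [12] sharpened the exponent. In particular, they proved
$$A_q(n,r)\ge\min\{r^{\lceil (n-1)/r\rceil},r^{k-1}\}.$$
They obtain the exponent $\lceil n/r\rceil$ when the access sets do not depend on the helper. These bounds do not depend on the field. As noted in [9, 10], they leave a gap of a factor $w$ for binary codes, and this factor grows with $n$.

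### 1.3 New results

**Theorem 1 (update 3).** For every $k\ge2$,
$$U(k,2)=\infty,\qquad U(k,3)=2^{k-1}.$$
The optimal code is explicit and has average update $5/2$.

**Theorem 2 (update 4 and above).**

1. $U(k,4)=\Theta(\sqrt k\;2^{k/2})$.
2. For every $u\ge4$ there is a constant $C_u$ such that, for all $k\ge2$,
$$\tfrac13\lfloor k/2\rfloor^{1/(u-2)}\,2^{\lceil k/2\rceil}\le U(k,u)\le C_u\,k^{3/(2u-4)}\,2^{k/2}.$$
3. Under the generalized Riemann hypothesis (GRH), $U(k,u)=\Theta_u(k^{1/(u-2)}2^{k/2})$ for every $u\ge5$ as well.

**Theorem 3 (exact sub-packetization).** For every prime power $q$, every $k\ge2$ and every $n\ge6$,
$$L_q(k)=2^{\lceil k/2\rceil}\big\lceil\log_q(\lfloor k/2\rfloor+1)\big\rceil,\qquad A_q(n,2)=2^{\lceil n/2\rceil}\big\lceil\log_q(\lfloor n/2\rfloor-1)\big\rceil.$$

**Theorem 4 (any number of parities).** Let $r\ge2$, $n\ge2r^2-r$ and $t=\lceil n/r\rceil$. Then
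$$A_q(n,r)\ge r^t\big\lceil\log_q(n-r-t+1)\big\rceil.$$
Together with (1), this gives $A_q(n,r)=(1+o(1))\,r^{\lceil n/r\rceil}\log_q n$ as $n\to\infty$ with $q$ and $r$ fixed.

The impossibility of update 2 is classical (see [13]). To my knowledge, the following are new.

- The construction and the matching lower bound for update 3.
- Theorem 2. Allowing one more updated bit halves the exponent in the number of rows.
- The field-dependent lower bounds in Theorems 3 and 4. They show that the extra logarithmic factor is necessary over a fixed field. They also show that $\ell=r^{\lceil n/r\rceil}$ requires a field of size linear in $n$.
- The codes in Theorem 3, where they beat (1) and (2). For many lengths they only match those bounds, and the new content is optimality.

For example, for binary codes with two parities and optimal access at all nodes:

| $n$ | 6 | 7 | 9, 10 | 11 | 17, 18 |
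|---|---|---|---|---|---|
| lower bound in [12] | 8 | 8 | 16, 32 | 32 | 256, 512 |
| upper bound (2) | 16 | 32 | 96 | 192 | 2048 |
| exact value | **8** | **16** | **64** | **128** | **1536** |

Theorem 2(3) is the only conditional statement. The lower bounds concern optimal *access*, which is the repair property proved in [1]. They do not apply to codes that minimize only the amount of data transmitted, such as those of [14].

## 2. Lower bounds

The parity checks shared by several repairs define a shorter MDS code. We apply elementary counting bounds to that code.

We use the standard fact that the duals of $(n,k,\ell)_q$ codes are exactly the subspaces of $(\mathbb F_q^\ell)^n$ that project bijectively onto any $r$ nodes.

### 2.1 Two counting bounds

**Lemma 5.** Let $m,w\ge1$.

(a) If an $(m+r,m,w)_q$ code exists, then $q^w\ge m+1$.

(b) If $m\ge2$ and an $(m+2,m,w)_2$ code has update at most $v$, then $v\ge3$ and $w\ge\frac13m^{1/(v-1)}$.

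*Proof.* (a) This is the usual partial-spread bound. The dual codewords vanishing on $r-2$ fixed nodes form a space of dimension $2w$. For each of the other $m+2$ nodes, those that also vanish there form a subspace of dimension $w$. Any two of these subspaces meet only in zero. Hence $(m+2)(q^w-1)\le q^{2w}-1$.

(b) Associate with each information bit the vector in $\mathbb F_2^{2w}$ that marks the parity bits it changes. By the MDS property, each such vector is nonzero on both parity nodes, and the $2w$ vectors of any two information nodes form a basis. If $v\le2$, all these vectors have weight exactly 2. They then lie in the even-weight hyperplane, which is impossible. So $v\ge3$.

The $mw$ vectors are distinct, nonzero and of weight at most $v$. Hence $mw\le(2w)^v$. The claim follows because $2^{v/(v-1)}<3$. ∎

### 2.2 The residual code

Fix an $(n,k,\ell)_q$ code with dual $D$. Fix access sets $S_{ij}$ for the nodes $i$ that have optimal access. Let $\pi_j$ be the projection onto node $j$, and let $\mathbb F_q^S$ be the space of vectors supported on $S$.

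Each symbol of such a node $i$ is a linear combination of the symbols read during its repair. These $\ell$ relations span a subspace $R_i\subseteq D$ such that
$$\pi_i:R_i\to\mathbb F_q^\ell\text{ is bijective},\qquad \pi_j(R_i)\subseteq\mathbb F_q^{S_{ij}}\quad(j\ne i).\tag{3}$$
For a set $T$ of nodes with optimal access and for $j\notin T$, put
$$R_T=\bigcap_{i\in T}R_i,\qquad S_{Tj}=\bigcap_{i\in T}S_{ij}.$$
By convention, $R_\emptyset=D$ and $S_{\emptyset j}=\{1,\dots,\ell\}$.

Parts (a) and (b) below are a form of the intersection argument of [11, 12]. Part (c) is the additional ingredient.

**Lemma 6.** Suppose $|T|\le k-1$.

(a) The number $w_T=|S_{Tj}|$ does not depend on $j\notin T$. For every set $J$ of $r$ nodes outside $T$, the space $R_T$ projects bijectively onto $\bigoplus_{j\in J}\mathbb F_q^{S_{Tj}}$.

(b) $\ell\ge r^{|T|}w_T$.

(c) Suppose $w_T>0$. Delete the nodes in $T$, and keep only the positions $S_{Tj}$ in each remaining node $j$. Then $R_T$ becomes the dual of an $(n-|T|,\,k-|T|,\,w_T)_q$ code, which we call the *residual code* of $T$.

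*Proof.* Let $J$ be a set of $r$ nodes outside $T$. For $i\in T$,
$$R_i=\{h\in D:\ \pi_jh\in\mathbb F_q^{S_{ij}}\text{ for all }j\in J\}.$$
Indeed, the right side contains $R_i$. It has dimension $r\cdot\ell/r=\ell$, because $D$ projects bijectively onto $J$. Intersecting over $i\in T$ gives the bijection in (a).

In particular, $\sum_{j\in J}|S_{Tj}|=\dim R_T$ for every such $J$. There are at least $r+1$ nodes outside $T$. Exchanging one element of $J$ therefore shows that all the numbers $|S_{Tj}|$ are equal. This proves (a), and also $\dim R_T=rw_T$.

For $i\in T$, the map $\pi_i$ is injective on $R_T$ by (3). Its image is supported on $S_{T\setminus\{i\},\,i}$. Hence $rw_T\le w_{T\setminus\{i\}}$, and induction gives (b).

By (a), the restricted space in (c) projects bijectively onto any $r$ of the remaining nodes. This proves (c). ∎

Lemmas 5(a) and 6 together give
$$|T|\le k-1\ \text{ and }\ w_T>0\quad\Longrightarrow\quad w_T\ge\lceil\log_q(k-|T|+1)\rceil\ \text{ and }\ \ell\ge r^{|T|}w_T.\tag{4}$$

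### 2.3 The lower bound on $L_q(k)$

Let $r=2$. Each of the $k$ information repairs reads half of the last parity node. Some position of that node is therefore read by at least $\lceil k/2\rceil$ repairs. Since $\lceil k/2\rceil\le k-1$, there is a set $T$ of $\lceil k/2\rceil$ information nodes with $w_T>0$. By (4),
$$\ell\ge2^{\lceil k/2\rceil}\lceil\log_q(\lfloor k/2\rfloor+1)\rceil.$$

### 2.4 The lower bounds in Theorems 1 and 2

Lemma 5(b) gives $U(k,2)=\infty$. Now take a $(k+2,k,\ell)_2$ code with update at most $u$ whose information nodes have optimal access.

Choose a largest set $T$ of information nodes subject to $|T|\le k-1$ and $w_T>0$. Put $m=k-|T|$. By §2.3, $1\le m\le\lfloor k/2\rfloor$.

**Claim.** If $m\ge2$, the residual code of $T$ has update at most $u-1$.

*Proof.* For a parity bit $y$, let $h_y\in D$ be the check that expresses $y$ in terms of the information bits. An information bit changes $y$ exactly when it occurs in $h_y$.

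Let $Z_T$ be the set of parity bits read by every repair in $T$. By Lemma 6(a), applied to the two parity nodes, the checks $h_y$ with $y\in Z_T$ form a basis of $R_T$. Their restrictions are the encoding equations of the residual code. In the same way, the checks $h_y$ with $y\in Z_{\{j\}}$ form a basis of $R_j$.

Let $j\notin T$ be an information node. Since $m\ge2$, the maximality of $T$ gives $w_{T\cup\{j\}}=0$. Hence $Z_T\cap Z_{\{j\}}=\emptyset$. By (3), $\pi_j$ is surjective on $R_j$, so every bit of node $j$ occurs in some $h_y$ with $y\in Z_{\{j\}}$. That bit therefore occurs in at most $u-1$ of the checks indexed by $Z_T$. ∎

If $u=3$, the claim and Lemma 5(b) force $m=1$. Lemma 6(b) then gives $\ell\ge2^{k-1}$.

If $u\ge4$ and $m\ge2$, the same lemmas give
$$\ell\ge\tfrac13\,2^{k-m}\,m^{1/(u-2)}.$$
This also holds for $m=1$, by Lemma 6(b). The right side decreases as the positive integer $m$ increases. Substituting $m=\lfloor k/2\rfloor$ gives the lower bound in Theorem 2.

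### 2.5 Proof of Theorem 4

The function $n-\lceil n/r\rceil$ is nondecreasing in $n$. At $n=2r^2-r$ it equals $(r-1)(2r-1)\ge r+1$. Hence $t\le k-1$. If $w_T>0$ for some $T$ of size $t$, then (4) finishes the proof.

Suppose there is no such $T$. Then every position of every node $j$ lies in at most $t-1$ of the sets $S_{ij}$. On average a position lies in $(n-1)/r$ of them, while $t-1=\lfloor(n-1)/r\rfloor$. Writing $m=t-1$, we conclude that $n=rm+1$ and that every position lies in exactly $m$ sets.

Let $V$ be a set of $m-1$ nodes and let $j\notin V$. The sets $S_{V\cup\{i\},\,j}$, for $i\notin V\cup\{j\}$, partition $S_{Vj}$. Therefore
$$w_V=\Big(\sum_{i\notin V}w_{V\cup\{i\}}\Big)-w_{V\cup\{j\}}.$$
So $w_{V\cup\{j\}}$ does not depend on $j\notin V$. Any two $m$-sets are joined by a sequence of single exchanges, so $w_T$ has one value $w$ for all $T$ of size $m$.

Counting the positions of one node gives $\ell=\binom{rm}{m}w$. In particular $w>0$, and (4) gives
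$$w\ge\lceil\log_q(k-m+1)\rceil\ge\lceil\log_q(k-t+1)\rceil.$$
Finally, $rm+1\ge2r^2-r$ implies $m\ge2r-1$. Hence
$$\frac1{r^m}\binom{rm}{m}=\prod_{j=0}^{m-1}\frac{m-j/r}{m-j}\ \ge\ m-\frac{m-1}{r}\ \ge\ \frac{m+1}2\ \ge\ r.$$
Here we kept the last factor and bounded the others below by 1. Thus $\ell\ge r^tw$, as required. ∎

The case $r=2$ is the lower bound on $A_q(n,2)$ in Theorem 3.

## 3. A construction scheme

All our codes come from one scheme. Indexing rows by a cube, with two nodes sharing a direction, follows [4, 5, 6, 14]. The prefix sums in (5) are modelled on the coefficient pattern of zigzag codes [3].

Let $F$ be a finite field. A *layer* is a point $z\in\{0,1\}^s$. Write $z^i$ for $z$ with its $i$-th bit flipped, and call $\{z,z^i\}$ an *$i$-edge*. A node stores a function $c:\{0,1\}^s\to F^w$, so $\ell=w2^s$.

Each node $\nu$ has a linear map $\sigma_\nu$ that sends its content to a function $\{0,1\}^s\to F^{2w}$. The code is defined by
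$$\sum_\nu(\sigma_\nu c_\nu)(z)=0\qquad\text{for all }z.$$

Fix a family of $2w\times w$ matrices, called *blocks*, such that $[H\ H']$ is invertible for any two distinct blocks. We use three kinds of nodes.

- A **plain node** with block $H$ has $(\sigma c)(z)=Hc(z)$.

- A **twin pair** with block $H$ and direction $i$ consists of two nodes $(i,0)$ and $(i,1)$. Choose any $2w\times w$ matrix $G$ with $[H\ G]$ invertible. Node $(i,b)$ has
$$(\sigma c)(z)=\begin{cases}Hc(z)+Gc(z^i),&z_i=b,\\ Hc(z),&z_i\ne b.\end{cases}$$

- A **single** with direction $i$ is allowed only when $w=1$. It has $(\sigma c)(z)=\big(c(z),(Kc)(z)\big)^{\mathsf T}$. Here $K$ acts separately on each $i$-edge, by a $2\times2$ matrix with no eigenvalue in $F$. The matrix may depend on the edge.

Over $\mathbb F_2$ we use the operators
$$(K_ic)(z)=c(z^i)+(z_1+\dots+z_i)\,c(z).\tag{5}$$
On an $i$-edge, $K_i$ has matrix $\begin{pmatrix}\gamma&1\\1&\gamma+1\end{pmatrix}$, where $\gamma=z_1+\dots+z_{i-1}$. Its characteristic polynomial is $\lambda^2+\lambda+1$, so $K_i$ defines a single.

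**Lemma 7.** Assume the following.

- Each block is used by at most one plain node or twin pair.
- Each direction is used by at most one single or twin pair.
- Either there is at most one single, or $F=\mathbb F_2$ and all singles are given by (5).

Then the $n$ nodes form an $(n,n-2,w2^s)$ code over $F$, and all twins and singles have optimal access.

*Proof of the repair property.* To repair the twin $(i,b)$, read the layers with $z_i=b$ from every other node. To repair a single with direction $i$, do the same with $b=0$.

For every other node, the values of $\sigma c$ on these layers depend only on the values of $c$ on these layers. This includes the twin $(i,1-b)$, whose $G$-term is absent there. We therefore learn $(\sigma c)(z)$ for the failed node whenever $z_i=b$.

This value determines both $c(z)$ and $c(z^i)$. For a twin, that is because $[H\ G]$ is invertible. For a single, it is because a $2\times2$ matrix with no eigenvalue in $F$ has both off-diagonal entries nonzero.

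*Proof of the MDS property.* It suffices to show that $\sigma c+\sigma'c'=0$ implies $c=c'=0$ for any two distinct nodes. There are four cases.

**Case 1: the two twins of one pair.** Let $c$ belong to $(i,0)$ and $c'$ to $(i,1)$. Take $z$ with $z_i=0$. The equations at $z$ and $z^i$ are
$$H\big(c(z)+c'(z)\big)+Gc(z^i)=0,\qquad H\big(c(z^i)+c'(z^i)\big)+Gc'(z)=0.$$
Since $[H\ G]$ is invertible, all four values vanish.

**Case 2: two nodes with different blocks $H,H'$.** Let $\rho(z)$ count the twins $(i,b)$ among these two nodes for which $z_i=b$. Suppose $(c,c')\ne0$, and choose $z$ in its support with $\rho(z)$ least. Every $G$-term in the equation at $z$ involves a layer with smaller $\rho$, so it vanishes. Then $Hc(z)+H'c'(z)=0$, which contradicts the choice of $z$.

**Case 3: a single $c$ with direction $i$, and a node $c'$ with block $(\alpha,\beta)^{\mathsf T}\ne0$.** Suppose $(c,c')\ne0$, and choose an $i$-edge $E$ on which it is not identically zero. If $c'$ is a twin $(j,b)$, then $z_j$ is constant on each $i$-edge, and we choose $E$ with $z_j\ne b$ if possible. With this choice, any $G$-term vanishes on $E$.

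On $E$ we then have $c+\alpha c'=0$ and $Kc+\beta c'=0$. Hence $(\beta I-\alpha K)c'=0$. This matrix is invertible, because $K$ has no eigenvalue in $F$. So $c'=c=0$ on $E$, a contradiction.

**Case 4: two binary singles with directions $i<j$.** The equations give $c'=c$ and $(K_i+K_j)c=0$. Fix all coordinates except $z_i$ and $z_j$. Let $x,y\in\mathbb F_2^2$ be the restrictions of $c$ to the $j$-edges with $z_i=0$ and $z_i=1$ respectively.

Put $\alpha=z_1+\dots+z_{i-1}$, and let $\Omega$ be the matrix of $K_j$ on the first of these edges. By (5),
$$K_i(x,y)=\big(\alpha x+y,\ x+(\alpha+1)y\big),\qquad K_j(x,y)=\big(\Omega x,\ (\Omega+I)y\big).$$
Let $N=\Omega+\alpha I$. For either value of $\alpha$ we have $N^2=N+I$. The equations become $y=Nx$ and $x=Ny$. Hence $x=N^2x=y+x$, so $y=0$, and then $x=0$. ∎

## 4. The optimal codes for Theorems 1 and 3

### 4.1 Update 3 with $2^{k-1}$ rows

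Take $F=\mathbb F_2$, $w=1$ and $s=k-1$. The parity nodes $P,Q$ are plain, with blocks $(1,0)^{\mathsf T}$ and $(0,1)^{\mathsf T}$. The information nodes are:

- $k-2$ singles given by (5), in directions $1,\dots,k-2$;
- one twin pair in direction $s$, with $H=(1,1)^{\mathsf T}$ and $G=(0,1)^{\mathsf T}$.

Explicitly, for $z\in\{0,1\}^{k-1}$,
$$P(z)=\sum_{i=1}^kc_i(z),$$
$$Q(z)=\sum_{i=1}^{k-2}\Big(c_i(z^i)+(z_1+\dots+z_i)c_i(z)\Big)+c_{k-1}(z)+c_k(z)+(1+z_s)\,c_{k-1}(z^s)+z_s\,c_k(z^s).$$

By Lemma 7, this code is MDS and its information nodes have optimal access. Every information bit occurs in one bit of $P$. In each information node, half of the bits occur in one bit of $Q$, and the other half occur in two. So the update is 3 and the average update is $5/2$. Together with §2.4, this proves Theorem 1. ∎

### 4.2 Exact sub-packetization

Take $F=\mathbb F_{q^e}$ and $w=1$. There are $q^e+1$ pairwise linearly independent vectors in $F^2$, which serve as blocks. A single always exists: use the companion matrix of an irreducible quadratic over $F$ on every edge. Writing each symbol in an $\mathbb F_q$-basis multiplies $\ell$ by $e$ and preserves both the MDS property and optimal access.

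For $L_q(k)$, use two plain parity nodes, $\lfloor k/2\rfloor$ twin pairs, and one single if $k$ is odd. This needs $\lceil k/2\rceil$ directions and $\lfloor k/2\rfloor+2$ blocks. So $e=\lceil\log_q(\lfloor k/2\rfloor+1)\rceil$ suffices.

For $A_q(n,2)$, use $\lfloor n/2\rfloor$ twin pairs, and one single if $n$ is odd. This needs $\lceil n/2\rceil$ directions and $\lfloor n/2\rfloor$ blocks. So $e=\lceil\log_q(\lfloor n/2\rfloor-1)\rceil$ suffices.

These codes meet the bounds of §2.3 and §2.5, which proves Theorem 3. ∎

## 5. The codes for Theorem 2

### 5.1 Reduction to sparse MDS codes

The next lemma reverses the passage to the residual code in §2.4. It adds optimal repair at the cost of one updated bit.

**Lemma 8.** Let $m=\lceil k/2\rceil$. If an $(m+2,m,w)_2$ code with update at most $v$ exists, then $U(k,v+1)\le w2^m$.

*Proof.* The given code has a parity-check matrix
$$\Big[\,H_1\ \cdots\ H_m\ \ \tbinom I0\ \ \tbinom 0I\,\Big].$$
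Its $m+2$ block columns form a family of blocks, and each column of each $H_i$ has weight at most $v$.

Apply Lemma 7 with $s=m$. Use plain parity nodes with blocks $\binom I0$ and $\binom0I$. For each $i$, use a twin pair with block $H_i$, direction $i$ and $G=\binom0I$. An information bit changes at most $v$ parity bits through $H_i$, and at most one through $G$. If $k$ is odd, fix one information node to zero and delete it. ∎

### 5.2 Long sparse MDS codes

Let $p$ be an odd prime, and let $o_p$ be the multiplicative order of 2 modulo $p$. We work in the ring used by Blaum and Roth [15],
$$\mathcal R=\mathbb F_2[x]/(\Phi),\qquad \Phi=1+x+\dots+x^{p-1}.$$
A polynomial is a unit in $\mathcal R$ exactly when it vanishes at no primitive $p$-th root of unity. Every such root has degree $o_p$ over $\mathbb F_2$. Hence every nonzero polynomial of degree less than $o_p$ is a unit.

**Lemma 9.** There is an $(m+2,m,p-1)_2$ code with update at most $d+1$ in each of the following cases.

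(a) $d\ge2$ is even and $m\le\binom{o_p}d$.

(b) $d\ge3$ is odd and $m\le h\binom h{d-1}$, where $h=\lfloor o_p/3\rfloor$.

(c) $d=2$, $\ o_p>2p/\lfloor p^{1/3}\rfloor$, and $m\le\binom p2$.

*Proof.* We use two bases of $\mathcal R$:
$$X=\{1,x,\dots,x^{p-2}\},\qquad Y=\{1+x^i:1\le i\le p-1\}.$$
To see that $Y$ is a basis, note that it is a basis of the even-weight polynomials of degree less than $p$. The only nonzero multiple of $\Phi$ of degree less than $p$ is $\Phi$ itself, which has odd weight.

Let $M_f$ be the matrix of multiplication by $f$, with input basis $X$ and output basis $Y$. If $f=\sum_{a\in B}x^a$ with $|B|$ even, then
$$x^jf=\sum_{a\in B}(1+x^{a+j}).$$
In $\mathcal R$, each summand is zero or belongs to $Y$. So every column of $M_f$ has weight at most $|B|$.

In each case we give matrices that form a family of blocks together with $\binom I0$ and $\binom0I$, and whose columns have weight at most $d+1$. Any $m$ of them then give the required parity-check matrix.

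**(a)** Use $\binom I{M_f}$, where $f$ has weight $d$ and degree less than $o_p$. We need each $f$, and each $f+f'$ with $f\ne f'$, to be a unit. All of these are nonzero of degree less than $o_p$.

**(b)** Use $\binom{M_g}{M_f}$, where $g=1+x^a$ with $h\le a<2h$, and $f$ has weight $d-1$ and degree less than $h$. We need $f$ and $g$ to be units, and $gf'+g'f$ to be a unit for distinct pairs $(g,f)$ and $(g',f')$.

All these polynomials have degree less than $3h\le o_p$, so it suffices that they are nonzero. This is clear for $f$ and $g$. Suppose $(1+x^a)f'=(1+x^{a'})f$. Comparing terms of degree less than $h$ gives $f=f'$, and then $a=a'$.

**(c)** Use $\binom I{M_f}$ for all $f=x^a+x^b$ with $0\le a<b<p$. Each $f$, and each $f+f'$ with $f\ne f'$, has weight 2 or 4 and degree less than $p$. Such a polynomial of weight 2 cannot vanish at a primitive $p$-th root of unity $\zeta$. If one of weight 4 does, then
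$$1+\zeta^{a_1}+\zeta^{a_2}+\zeta^{a_3}=0$$
with $0,a_1,a_2,a_3$ distinct modulo $p$.

We apply Dirichlet's pigeonhole argument. Let $N=\lfloor p^{1/3}\rfloor$, so that $N^3<p$. Divide $[0,p)^3$ into $N^3$ half-open cubes of side $p/N$. Two of the $p$ points $(ja_1,ja_2,ja_3)\bmod p$, for $0\le j<p$, lie in the same cube. Subtracting them gives $j\not\equiv0\pmod p$ and integers $b_i\equiv ja_i\pmod p$ with $|b_i|<p/N$.

Choose a primitive $p$-th root of unity $\eta$ with $\eta^j=\zeta$. Then $1+\eta^{b_1}+\eta^{b_2}+\eta^{b_3}=0$, and the four exponents are distinct. Clearing negative exponents shows that $\eta$ is a root of a nonzero polynomial of degree less than $2p/N<o_p$. This is a contradiction. ∎

### 5.3 Choosing the prime

We use two published results.

- **Fouvry [16]** (see also [17]). There are constants $\theta>2/3$ and $c>0$ such that, for all large $y$, at least $cy/\log y$ primes $p\le y$ have a prime factor of $p-1$ exceeding $p^\theta$.
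- **Hooley [18].** Under GRH for Dedekind zeta functions, the number of primes $p\le y$ with $o_p=p-1$ is asymptotic to a positive constant times $y/\log y$.

The first has the following standard consequence.

**Lemma 10.** There is $\varepsilon>0$ such that, for all large $y$, some prime $p\in(\varepsilon y,y]$ has $o_p>p^\theta$.

*Proof.* Take an odd prime $p$ counted by Fouvry's theorem. If the large prime factor of $p-1$ divides $o_p$, then $o_p>p^\theta$. Otherwise $o_p\le y^{1/3}$.

Every prime of the second kind divides $\prod_{j\le y^{1/3}}(2^j-1)\le2^{y^{2/3}}$, so there are at most $y^{2/3}$ of them. With $\varepsilon=c/4$ and $y$ large, at most $cy/(2\log y)$ primes are at most $\varepsilon y$. Some prime therefore avoids both exceptions. ∎

### 5.4 Proof of Theorem 2

The lower bounds were proved in §2.4. Put $m=\lceil k/2\rceil$ and $d=u-2$. By Lemma 8,
$$U(k,u)\le(p-1)2^m$$
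whenever Lemma 9 applies to $p$, $d$ and $m$. Below, $C$ is a sufficiently large constant depending only on $d$.

1. For $d=2$, apply Lemma 10 with $y=C\sqrt m$. Since $\theta>2/3$ and $p$ is large, we have $o_p>2p/\lfloor p^{1/3}\rfloor$. Also $\binom p2\ge m$. So Lemma 9(c) applies, and $U(k,4)\le C\sqrt m\,2^m$.

2. For large $o_p$, Lemma 9(a) and (b) allow every $m\le c_d\,o_p^{\,d}$, for some constant $c_d>0$. Apply Lemma 10 with $y=Cm^{3/(2d)}$. Then $o_p\ge(\varepsilon C)^{2/3}m^{1/d}$, which is enough. Hence $U(k,u)\le Cm^{3/(2d)}2^m$.

3. Under GRH, Hooley's theorem gives a prime $p\in(y/2,y]$ with $o_p=p-1$, where $y=Cm^{1/d}$. Lemma 9(a) or (b) applies, and $U(k,u)\le Cm^{1/d}2^m$. ∎

## 6. Repairing the parity nodes with small update

The repair procedure of [1] reads all the information to rebuild a parity node. At the cost of one more updated bit, our codes with update 3 and 4 can be modified to repair the parity nodes optimally too.

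**Proposition 11.** There are $(k+2,k,\ell)_2$ codes in which all nodes have optimal access, with

(a) $\ell=2^{k-1}$ and update at most 4, for every $k\ge4$;

(b) $\ell=O(\sqrt k\,2^{k/2})$ and update at most 5, for every $k\ge2$.

*Proof.* Let the parity nodes $P_0,P_1$ be a twin pair in the last direction $s$, with $H=\binom0I$ and $G=\binom I0$. All information twins use $G=\binom0I$.

For (a), take $w=1$. The information nodes are $k-4$ singles given by (5), and two twin pairs with blocks $(1,0)^{\mathsf T}$ and $(1,1)^{\mathsf T}$. This uses $s=k-1$ directions.

For (b), take $\lceil k/2\rceil$ information twin pairs with the blocks of Lemma 9(c), choosing $p=O(\sqrt k)$ as in §5.4. If $k$ is odd, fix one information node to zero and delete it. This uses $s=\lceil k/2\rceil+1$ directions.

Lemma 7 gives the MDS property and optimal access at every node. Let $f(z)$ and $g(z)$ be the upper and lower halves of the total contribution of the information nodes to layer $z$. Solving the parity equations gives, for $z_s=b$,
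$$P_{1-b}(z)=f(z^s),\qquad P_b(z)=g(z)+f(z^s).$$
So each bit of $f$ affects two parity bits, and each bit of $g$ affects one. Each information bit occurs in one bit of $f$. It occurs in at most two bits of $g$ in case (a), and at most three in case (b). ∎
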